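\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath,fullpage,hyperref}

\newcommand{\1}{\mathbf{1}}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pE}{\widetilde{\mathbb{E}}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\SDP}{\mathrm{SDP}}
\newcommand{\Val}{\mathrm{Val}}
\newcommand{\Clust}{\mathbf{Clust}}
\newcommand{\Bal}{\mathbf{Bal}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\title{Sharp kernel clustering with matrix-valued kernels\\ and equal cluster sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a positive semidefinite $nk\times nk$ matrix $M$ with $k\times k$ blocks
$M_{ij}$, we look for a labeling $\sigma:\{1,\ldots,n\}\to\{1,\ldots,k\}$ that
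maximizes
$$
\sum_{i,j=1}^n M_{ij}\big(\sigma(i),\sigma(j)\big).
$$
The case $M=A\otimes B$, with $A$ centered, is the kernel clustering problem, for
which Khot and Naor found the approximation thresholds $\frac{\pi}{2}$ when $k=2$
and $\frac{16\pi}{27}$ when $B=I_3$. We show that these ratios require nothing of
$M$ except positive semidefiniteness, and we find the threshold for every $k$. It
equals
$$
K_k=\frac{(k-1)^2}{k\left(\E\max\{g_1,\ldots,g_k\}\right)^2},
$$
where the $g_s$ are independent standard Gaussians. This number is the integrality
gap of the natural semidefinite relaxation, it is achieved by a polynomial time
algorithm, and every smaller ratio is NP-hard. The threshold stays the same when the
$k$ clusters must have exactly equal sizes.
\end{abstract}

\section{Introduction}

The subject of this paper is the approximability of positive semidefinite clustering
objectives, and an extremal property of the regular simplex which governs it. Write
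$[k]=\{1,\ldots,k\}$. In the kernel clustering problem of Song, Smola, Gretton and
Borgwardt~\cite{SSGB}, the data are described by an $n\times n$ positive semidefinite
matrix $A=(a_{ij})$ which is centered, meaning that its entries sum to $0$. The
desired relation between the clusters is described by a $k\times k$ positive
semidefinite matrix $B=(b_{st})$, and the quantity of interest is
$$
\Clust(A|B):=\max_{\sigma:[n]\to[k]}\sum_{i,j=1}^n a_{ij}b_{\sigma(i)\sigma(j)}.
$$

Khot and Naor~\cite{KN08} gave an algorithm with approximation ratio
$\pi\left(1-\frac1k\right)$ for every $B$. For $k\ge 3$ their ratio improves to
$\frac{8\pi}{9}\left(1-\frac1k\right)$ if $B=I_k$, or if $B$ is centered with unit
diagonal. Under the Unique Games Conjecture they proved that the ratios
$\frac{\pi}{2}$ for $k=2$ and $\frac{16\pi}{27}$ for $B=I_3$ are optimal, and
in~\cite{KN13} they expressed the threshold for each fixed $B$ through a Gaussian
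partition problem. For $B=I_k$ this is their propeller problem. It was solved for
$k=4$ by Heilman, Jagannath and Naor~\cite{HJN}, and recently for all $k$ by
OpenAI~\cite{OAIprop} (see also Heilman~\cite{Hei}). A proof of the Unique Games
Conjecture appears in~\cite{OAIugc}.

These algorithms depend on the product form $a_{ij}b_{st}$ of the objective, and
they give no guarantee on the cluster sizes. The algorithm of~\cite{KN08}, for
instance, leaves all but three clusters empty. Here we remove both restrictions. A
{\em matrix-valued kernel} is an arbitrary real symmetric positive semidefinite
$nk\times nk$ matrix $M$, with $k\times k$ blocks $M_{ij}$. Put
$$
\Val(\sigma):=\sum_{i,j=1}^n M_{ij}\big(\sigma(i),\sigma(j)\big),\qquad
\Clust(M):=\max_{\sigma:[n]\to[k]}\Val(\sigma),
$$
so that $\Clust(A|B)=\Clust(A\otimes B)$. When $k$ divides $n$, call $\sigma$
{\em balanced} if it uses each label $n/k$ times, and let $\Bal(M)$ be the maximum
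of $\Val(\sigma)$ over balanced $\sigma$.

A few examples show what is gained. Taking $M=\sum_r A^{(r)}\otimes B^{(r)}$ clusters
the data according to several kernels at once, each with its own hypothesis matrix.
In general $M$ is the Gram matrix of vectors $u_{is}$, and
$\Val(\sigma)=\|\sum_i u_{i\sigma(i)}\|^2$, where $\|\cdot\|$ always denotes a
Euclidean norm. So the problem is to select one vector from each of $n$ lists of
length $k$, making the sum as long as possible. Since a list may contain repetitions,
one can also forbid certain labels at certain points, or fix the labels of some points
in advance.

\medskip
\noindent{\bf Algorithms and a Grothendieck inequality.}
For independent standard Gaussians $g_1,\ldots,g_k$ define
\begin{equation}\label{eq:constants}
m_k:=\E\max_{s\in[k]}g_s,\qquad c_k:=\frac{\sqrt{k}\,m_k}{k-1},\qquad
K_k:=\frac{1}{c_k^2}.
\end{equation}
The classical values $m_2=\frac{1}{\sqrt\pi}$, $m_3=\frac{3}{2\sqrt\pi}$,
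$m_4=\frac{6}{\pi^{3/2}}\arctan\sqrt2$ and $m_k\sim\sqrt{2\log k}$ give
$$
K_2=\frac{\pi}{2},\qquad K_3=\frac{16\pi}{27},\qquad K_4=2.123\ldots,\qquad
K_k\sim\frac{k}{2\log k}.
$$
Let $\SDP(M)$ be the maximum of
$\sum_{i,j,s,t}M_{ij}(s,t)\langle x_{is},x_{jt}\rangle$ over vectors $x_0$ and
$x_{is}$ ($i\in[n]$, $s\in[k]$) in a Euclidean space which satisfy, for every $i$,
\begin{equation}\label{eq:constraints}
\|x_0\|=1,\qquad \sum_{s=1}^k x_{is}=x_0,\qquad
\langle x_{is},x_{it}\rangle=0\quad (s\neq t).
\end{equation}
The choice $x_{is}=\1_{\{\sigma(i)=s\}}x_0$ shows that $\Clust(M)\le\SDP(M)$. Our main
result is the sharp reverse inequality.

\begin{theorem}\label{thm:main}
For every $k\ge2$ and every positive semidefinite $nk\times nk$ matrix $M$,
\begin{equation}\label{eq:gro}
\SDP(M)\le K_k\cdot\Clust(M),
\end{equation}
and for each $k$ the constant $K_k$ is best possible. A randomized algorithm, running
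in time polynomial in both $n$ and $k$, outputs a labeling $\sigma$ with
$\SDP(M)\le K_k\cdot\E\Val(\sigma)$.
\end{theorem}

Requiring clusters of equal size costs nothing in the limit.

\begin{theorem}\label{thm:balanced}
Fix $k\ge2$ and $\e>0$. There is a randomized polynomial time algorithm which, given
a positive semidefinite $nk\times nk$ matrix $M$ with $k$ dividing $n$, outputs a
balanced labeling $\sigma$ with $\Bal(M)\le(K_k+\e)\cdot\E\Val(\sigma)$.
\end{theorem}

Adding $(k-1)n$ zero rows and columns to $A$ turns $\Clust(A|B)$ into a balanced
problem. Hence, by the hardness results of~\cite{KN08} together with~\cite{OAIugc},
Theorem~\ref{thm:balanced} is optimal for $k\in\{2,3\}$ even for ordinary kernel
clustering with $B=I_k$.

The case $k=3$ of Theorem~\ref{thm:main} also contains the two ratios of~\cite{KN08}
for larger $k$, and shows that the better one needs no assumption on $B$.

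\begin{corollary}\label{cor:product}
For $k\ge3$, centered $A$ and every positive semidefinite $B$, a randomized
polynomial time algorithm approximates $\Clust(A|B)$ within the factor
$\frac{8\pi}{9}\left(1-\frac1k\right)$.
\end{corollary}

\medskip
\noindent{\bf Hardness of approximation and the regular simplex.}
The matching lower bound does not go through unique games.

\begin{theorem}\label{thm:hard}
For every $k\ge2$ and every $1\le K<K_k$, it is NP-hard to approximate $\Clust(M)$
within the factor $K$. The same is true of $\Bal(M)$.
\end{theorem}

To interpret the constant, note that $K_k=\left(1-\frac1k\right)/R(k)$ with
$R(k)=m_k^2/(k-1)$. As computed in~\cite{KN08}, $R(k)$ is the sum of the squared
lengths of the Gaussian moments of the $k$ cones over the facets of a regular simplex.
For $k\ge4$ this partition loses to the propeller, whose moments lie in a plane. A
general kernel, however, can require large moments in all $k-1$ directions at once,
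and then the regular simplex is again the extremal object. One consequence of our
proof expresses this without reference to clustering.

\begin{corollary}\label{cor:max}
Let $X$ be a square integrable random vector in $\R^k$ with mean zero, and let $Z$ be
the mean zero Gaussian vector with the same covariance. Then
$$
\E\max_{s\in[k]}X_s\le\sqrt{K_k}\cdot\E\max_{s\in[k]}Z_s.
$$
Equality holds if $X$ is uniform on the vertices $e_s-(\frac1k,\ldots,\frac1k)$ of the
regular simplex.
\end{corollary}

The main work is to round a vector solution whose marginal distributions on $[k]$ are
not uniform, with no loss relative to the uniform case. We do this with a mixture of
two curved partitions of Gaussian space, each defined by a race between exponential
clocks. Exponential clocks were used to round linear programs by Buchbinder, Naor and
Schwartz~\cite{BNS}. With equal rates our race is the partition of Frieze and
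Jerrum~\cite{FJ}.

We close with the relation to other earlier work. For $k=2$, Theorem~\ref{thm:main} is
a homogenized form of the $\frac\pi2$ theorem of Rietz~\cite{Rie} and
Nesterov~\cite{Nes}, and Theorem~\ref{thm:hard} is due to Bri\"et, Regev and
Saket~\cite{BRS17}. Our reduction is theirs, which builds on~\cite{GRSW}, with a
different test function. Analyzing a rounding through its linear Gaussian part goes
back to Rietz; see also Alon and Naor~\cite{AN}. A general link between quadratic
maximization and type and cotype inequalities is developed by Bhattiprolu, Lee and
Naor~\cite{BLN}. A relative of Corollary~\ref{cor:max} for cross-polytopes is the
theorem of Ambrus~\cite{Amb} that $\E\max_s|b_sg_s|$ is smallest, among unit vectors
$b$, at equal coordinates. Theorem~\ref{thm:balanced} uses the conditioning method of
Barak, Raghavendra and Steurer~\cite{BRS11} and Raghavendra and Tan~\cite{RT}. The
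idea of keeping the balance by shrinking all biases linearly is from Austrin, Benabbas
and Georgiou~\cite{ABG}. Finally, Raghavendra's theorem~\cite{Rag} leads one to expect
that the hardness threshold is an integrality gap, but it does not evaluate the gap.

For $k\ge4$ our lower bounds use kernels which are not products. We do not know
whether, for such $k$, the ratio in Theorem~\ref{thm:balanced} is optimal when
$M=A\otimes I_k$.

\section{Sharp approximation algorithms for matrix-valued kernels}\label{sec:alg}

Fix $k\ge2$ and write $c=c_k$. As is customary, we treat semidefinite programs as
exactly solvable and Gaussians as exactly samplable; finite precision changes the
ratios by an arbitrarily small amount. Let $\Delta_k\subseteq\R^k$ be the set of
probability vectors, with vertices $e_1,\ldots,e_k$ and center
$\mu=(\frac1k,\ldots,\frac1k)$. For $p\in\Delta_k$ let
$$
\Sigma_p:=\mathrm{diag}(p)-pp^\T
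$$
be the covariance of $e_\ell$ when $\ell$ has law $p$. The map $p\mapsto\Sigma_p$ is
concave in the positive semidefinite order $\preceq$.

The algorithm of Theorem~\ref{thm:main} is as follows.
\begin{enumerate}
\item Find vectors $u_{is}$ with $M_{ij}(s,t)=\langle u_{is},u_{jt}\rangle$. For
$y=(y_1,\ldots,y_n)\in(\R^k)^n$ write
$$
U(y):=\sum_{i=1}^n\sum_{s=1}^k y_i(s)u_{is}.
$$
We identify a labeling $\sigma$ with $(e_{\sigma(i)})_{i\in [n]}$, so that
$\Val(\sigma)=\|U(\sigma)\|^2$.
\item Find an optimal solution $x_0,(x_{is})$ of the program $\SDP(M)$.
\item Sample a standard Gaussian vector $g$ and set
$$
p_i(s):=\langle x_{is},x_0\rangle,\qquad
G_i(s):=\langle x_{is}-p_i(s)x_0,g\rangle.
$$
\item Independently sample $\xi\in\{0,1\}$ with $\Pr[\xi=1]=c^2$, and set
\begin{equation}\label{eq:theta}
\theta:=U(G)+\frac{\xi}{c}\,U(p).
\end{equation}
\item For each $i$, let $\sigma(i)$ be a label $s$ which maximizes
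$\langle u_{is},\theta\rangle$.
\end{enumerate}
Step 4 makes sense because $c_k\le c_2<1$; see Lemma~\ref{lem:tangent}. The analysis
rests on the following theorem, which is proved in Section~\ref{sec:geometry}.

\begin{theorem}\label{thm:coupling}
There is $\lambda\in[0,1]$, depending only on $k$, with the following property. Let
$p\in\Delta_k$, let $G$ be a mean zero Gaussian vector with covariance $\Sigma_p$, and
let $\xi\in\{0,1\}$ be independent of $G$ with $\Pr[\xi=1]=c^2$. Then there is a
measurable $F_p:\{0,1\}\times\R^k\to\Delta_k$ such that
\begin{equation}\label{eq:means}
\E F_p(1,G)=p,\qquad \E F_p(0,G)=\mu+\lambda(p-\mu),
\end{equation}
and
\begin{equation}\label{eq:level1}
\E\left[F_p(\xi,G)G^\T\right]=c\,\Sigma_p.
\end{equation}
\end{theorem}

\begin{remark}
Suppose that $(G,Z)$ is a mean zero Gaussian vector independent of $\xi$. Then $Z$ is
the sum of a linear function of $G$ and a mean zero vector independent of $(\xi,G)$.
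So~\eqref{eq:level1} implies
\begin{equation}\label{eq:regression}
\E\left[F_p(\xi,G)Z^\T\right]=c\,\E\left[GZ^\T\right].
\end{equation}
The functions $F_p$ appear only in the analysis. Neither of our algorithms computes
them.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By~\eqref{eq:constraints} we have $p_i(s)=\|x_{is}\|^2$ and $p_i\in\Delta_k$, and
$$
\E[G_i(s)G_j(t)]=\langle x_{is},x_{jt}\rangle-p_i(s)p_j(t).
$$
Thus $G_i$ has covariance $\Sigma_{p_i}$, and
$$
\E\|\theta\|^2=\E\|U(G)\|^2+\|U(p)\|^2=\SDP(M).
$$
Put $y_i:=F_{p_i}(\xi,G_i)$. Applying~\eqref{eq:regression} for each $i$ with $Z=U(G)$
gives $\E\langle U(y),U(G)\rangle=c\,\E\|U(G)\|^2$. By~\eqref{eq:means} we also have
$\E[\xi U(y)]=c^2U(p)$. Therefore
\begin{equation}\label{eq:key}
\E\langle U(y),\theta\rangle=c\,\E\|U(G)\|^2+c\,\|U(p)\|^2=c\,\E\|\theta\|^2.
\end{equation}
The output $\sigma$ maximizes the linear function $\langle U(\cdot),\theta\rangle$ on
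$\Delta_k^n$. Hence
$$
c\,\E\|\theta\|^2\le\E\langle U(\sigma),\theta\rangle
\le\big(\E\Val(\sigma)\big)^{1/2}\big(\E\|\theta\|^2\big)^{1/2},
$$
that is, $\E\Val(\sigma)\ge c^2\,\SDP(M)$. The optimality of the constant is shown in
Section~\ref{sec:gap}.
\end{proof}

We derive the two corollaries before turning to balanced labelings.

\begin{proof}[Proof of Corollary~\ref{cor:max}]
Let $\ell$ be the first index at which $X_s$ is largest, and let $p$ be the law of
$\ell$. Take $(G,Z)$ to be the mean zero Gaussian vector with the covariance of
$(e_\ell-p,X)$. By~\eqref{eq:regression},
$$
\E\max_sZ_s\ge\E\langle F_p(\xi,G),Z\rangle=c\,\E\langle G,Z\rangle
=c\,\E\langle e_\ell-p,X\rangle=c\,\E\max_sX_s.
$$
For the regular simplex, $\max_sX_s=1-\frac1k$, and $Z$ has the law of
$k^{-1/2}\left(g_s-\frac1k\sum_tg_t\right)_{s\in[k]}$. So
$\E\max_sZ_s=m_k/\sqrt k$, and equality holds.
\end{proof}

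\begin{proof}[Proof of Corollary~\ref{cor:product}]
Write $b_{st}=\langle v_s,v_t\rangle$, and let $w$ and $r(B)$ be the center and radius
of the smallest ball containing the $v_s$. Let $\Gamma$ be the maximum of
$\sum_{i,j}a_{ij}\langle z_i,z_j\rangle$ over vectors of norm at most $1$. By
convexity it is attained at unit vectors $z_i$. Since $A$ is centered, replacing $v_s$
by $v_s-w$ does not affect the objective, and so $\Clust(A|B)\le r(B)^2\Gamma$.

There is $p\in\Delta_k$, supported on labels with $\|v_s-w\|=r(B)$, such that
$\sum_sp(s)v_s=w$. Then $\mathrm{tr}(B\Sigma_p)=r(B)^2$. The vectors
$x_{is}=p(s)x_0\oplus\big(z_i\otimes\Sigma_p^{1/2}e_s\big)$
satisfy~\eqref{eq:constraints}, so
\begin{equation}\label{eq:product sdp}
\SDP(A\otimes B)\ge r(B)^2\Gamma.
\end{equation}

The next step is a form of Henk's extension~\cite{Henk} of Jung's theorem. Delete a
label $s$ with $p(s)\le\frac1k$ and renormalize $p$. The resulting distribution on the
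remaining vectors has variance
$$
r(B)^2\left(1-\frac{p(s)^2}{(1-p(s))^2}\right)\ge\frac{k(k-2)}{(k-1)^2}\,r(B)^2,
$$
and this is a lower bound for their squared radius. So the quantity
$\frac{k}{k-1}r(B)^2$ does not decrease when the label is deleted. By iteration, some
$3\times3$ principal submatrix $B'$ has $\frac32r(B')^2\ge\frac{k}{k-1}r(B)^2$, and it
can be found by trying all triples. Applying~\eqref{eq:product sdp} to $B'$ gives
$$
\Clust(A|B)\le\frac32\left(1-\frac1k\right)\SDP(A\otimes B').
$$
Now run the algorithm on $A\otimes B'$, and note that $\frac32K_3=\frac{8\pi}{9}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:balanced}]
Put $r:=\sqrt{\Bal(M)}$; we may assume that $r>0$. For $y\in\Delta_k^n$ write
$\bar y:=\frac1n\sum_iy_i$, and let $\mathcal P:=\{y\in\Delta_k^n:\bar y=\mu\}$. This
is a transportation polytope, whose vertices are the balanced labelings. Thus
$\|U(y)\|\le r$ on $\mathcal P$, and a linear function can be maximized over balanced
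labelings in polynomial time. We abbreviate $U(\mu,\ldots,\mu)$ to $U(\mu)$.

\medskip
\noindent{\em Correcting a small imbalance.}
Let $\bar u_s:=\frac1n\sum_iu_{is}$ and $\bar u:=\frac1k\sum_s\bar u_s$. Replacing
$u_{is}$ by $u_{is}-\bar u_s+\bar u$ leaves $U$ unchanged on $\mathcal P$, so we may
assume that $\sum_iu_{is}$ does not depend on $s$. Then $U(y)$ is unaffected if the
same vector with coordinate sum $0$ is added to every $y_i$. Given $y\in\Delta_k^n$,
put
$$
b:=k\|\bar y-\mu\|,\qquad y_i':=\frac{y_i-(\bar y-\mu)+b\mu}{1+b}.
$$
Then $y'\in\mathcal P$ and $U(y)-U(y')=b\big(U(y')-U(\mu)\big)$. Consequently
\begin{equation}\label{eq:repair}
\|U(y)-U(y')\|\le2kr\,\|\bar y-\mu\|.
\end{equation}

\medskip
\noindent{\em The relaxation.}
Fix an integer $D\ge1$. A pseudo-expectation of degree $2D+2$ is a linear functional
$\pE$ on polynomials of degree at most $2D+2$ in variables $Y_i(s)$, which satisfies
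$\pE1=1$, is nonnegative on squares, and vanishes on multiples of
$$
Y_i(s)Y_i(t)\ \ (s\ne t),\qquad Y_i(s)^2-Y_i(s),\qquad \sum_sY_i(s)-1,\qquad
\sum_iY_i(s)-\frac nk.
$$
Maximizing $\pE\|U(Y)\|^2$ is a semidefinite program of size $(nk)^{O(D)}$, with value
at least $r^2$. Write $p_i:=\pE Y_i$ and $\Gamma_{ij}:=\pE[Y_iY_j^\T]-p_ip_j^\T$. Then
$p\in\mathcal P$, the block matrix $(\Gamma_{ij})$ is positive semidefinite, and
$\Gamma_{ii}=\Sigma_{p_i}$.

A conditioning step~\cite{BRS11,RT} picks $j\in[n]$ uniformly, picks $s$ with
probability $p_j(s)$, and replaces $\pE$ by $P\mapsto\pE[Y_j(s)P]/p_j(s)$. The result
is a pseudo-expectation of degree smaller by $2$, whose average is $\pE$. The step
changes $p_i$ by $\Gamma_{ij}e_s/p_j(s)$. So, given $j$, the expected increase of
$\|p_i\|^2$ is
$$
\sum_{s:\,p_j(s)>0}\frac{\|\Gamma_{ij}e_s\|^2}{p_j(s)}\ge\|\Gamma_{ij}\|_{HS}^2,
$$
where we used that $\Gamma_{ij}e_s=0$ if $p_j(s)=0$. The quantity
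$\frac1n\sum_i\|p_i\|^2$ stays in $[0,1]$ during $D$ steps. Start from an optimal
$\pE$ and perform a uniformly random number of steps from $\{0,\ldots,D-1\}$. The
resulting random pseudo-expectation satisfies
\begin{equation}\label{eq:conditioned}
\E\,\pE\|U(Y)\|^2\ge r^2,\qquad
\E\,\frac1{n^2}\sum_{i,j}\|\Gamma_{ij}\|_{HS}^2\le\frac1D.
\end{equation}

\medskip
\noindent{\em The rounding.}
Fix $\eta\in(0,\frac12)$, and sample mean zero Gaussian vectors $G_i$ with joint
covariance $(\Gamma_{ij})$. Put $p_i^*:=(1-\eta)p_i+\eta\mu$. By concavity,
$\Sigma_{p_i^*}\succeq(1-\eta)\Sigma_{p_i}+\eta\Sigma_\mu$. We may therefore add
independent mean zero Gaussian vectors to the $(1-\eta)G_i$ and obtain vectors $G_i^*$
with covariance $\Sigma_{p_i^*}$. Define $\theta$ by~\eqref{eq:theta} using $p^*$ and
$G^*$. The output is a balanced $\sigma$ which maximizes
$\langle U(\sigma),\theta\rangle$.

Let $S:=\E\|\theta\|^2=\E\|U(p^*+G^*)\|^2$. By~\eqref{eq:conditioned} and the triangle
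inequality in $L_2$,
\begin{equation}\label{eq:S}
\sqrt S\ge\left(\E\big\|(1-\eta)U(p+G)+\eta U(\mu)\big\|^2\right)^{1/2}\ge(1-2\eta)r.
\end{equation}

Put $y_i:=F_{p_i^*}(\xi,G_i^*)$, and fix for the moment $\xi$ and the outcome of the
conditioning. Since $p^*\in\mathcal P$, \eqref{eq:means} shows that $\bar y$ has mean
$\mu$. We use the maximal correlation theorem~\cite{KR}: if two random vectors are
jointly Gaussian, then the correlation between a square integrable function of one and
a square integrable function of the other is at most the largest correlation between
linear functions. The $G_i^*$ lie in the hyperplane of vectors with coordinate sum $0$,
on which their covariance is at least $\frac\eta kI$. So for $i\neq j$ the correlation
between $y_i(s)$ and $y_j(s)$ is at most $\frac k\eta\|\Gamma_{ij}\|_{HS}$. Moreover
$\sum_s\mathrm{Var}\,y_i(s)\le1$. Summing over $i,j,s$ and
using~\eqref{eq:conditioned}, we obtain
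\begin{equation}\label{eq:imbalance}
\E\|\bar y-\mu\|^2\le\frac1n+\frac{k}{\eta\sqrt D}.
\end{equation}

As in~\eqref{eq:key}, $\E\langle U(y),\theta\rangle=cS$. Also
$\langle U(y'),\theta\rangle\le\langle U(\sigma),\theta\rangle$, because
$y'\in\mathcal P$. By~\eqref{eq:repair} and Cauchy--Schwarz,
$$
cS\le\sqrt S\left(\big(\E\Val(\sigma)\big)^{1/2}
+2kr\big(\E\|\bar y-\mu\|^2\big)^{1/2}\right).
$$
Together with~\eqref{eq:S} and~\eqref{eq:imbalance}, this gives
$$
\big(\E\Val(\sigma)\big)^{1/2}\ge
r\left(c(1-2\eta)-2k\left(\frac1n+\frac{k}{\eta\sqrt D}\right)^{1/2}\right).
$$
Choose $\eta$ small and then $D$ large in terms of $k$ and $\e$. The theorem follows
for $n\ge n_0(k,\e)$, and smaller instances are solved by enumeration.
\end{proof}

\section{Gaussian partitions with prescribed measures and moments}\label{sec:geometry}

This section proves Theorem~\ref{thm:coupling}.

\subsection{Analytic preliminaries: the truncated Gaussian}

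Let $\varphi$ and $\Phi$ be the standard Gaussian density and distribution function.
Define $\Psi:(0,\infty)\to(0,\infty)$ by
$$
\Psi\big(-\log\Phi(x)\big):=\frac{\varphi(x)}{\Phi(x)}=-\E[g_1\,|\,g_1\le x].
$$

\begin{lemma}\label{lem:concave}
The function $y\mapsto y^2/\Psi(y)^2$ is concave on $(0,\infty)$, and
$\Psi(y)^2\le2y$.
\end{lemma}

\begin{proof}
Consider the following functions of $x\in\R$:
$$
y:=-\log\Phi,\qquad\psi:=\frac\varphi\Phi,\qquad\delta:=x+\psi,\qquad v:=1-\psi\delta.
$$
Here $\delta$ and $v$ are the mean and variance of $x-g_1$ given $g_1\le x$, a variable
with density proportional to $e^{xt-t^2/2}$ on $t>0$. So they are positive, and they
tend to $0$ as $x\to-\infty$. Also $v\to1$ as $x\to\infty$. Their derivatives in $x$
are
\begin{equation}\label{eq:derivatives}
y'=-\psi,\qquad\psi'=-\psi\delta,\qquad\delta'=v,\qquad v'=\psi(\delta^2-v).
\end{equation}
The function $\Phi\cdot(\delta^2-v)$ tends to $0$ at $-\infty$ and has derivative
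$2\Phi\delta v>0$. Hence $\delta^2>v$. It follows that $v$ is an increasing bijection
from $\R$ to $(0,1)$, and that $\omega:=\sqrt{1-v/\delta^2}$ lies in $(0,1)$.

We first show that
\begin{equation}\label{eq:barrier}
2v\le\omega^2(1+3v-v^2).
\end{equation}
Regard $\Omega:=\omega^2$ as a function of $v$. By~\eqref{eq:derivatives},
$v'=(1-v)\delta\Omega$, and so
$$
\frac{d\Omega}{dv}=-\frac1{\delta^2}+\frac{2v^2}{(1-v)\delta^4\Omega}
=\frac{1-\Omega}{v(1-v)}\left(\frac{2v}{\Omega}-1-v\right).
$$
Put $Q:=1+3v-v^2$ and $\Omega_0:=2v/Q$. At any point where $\Omega<\Omega_0$ we have
$$
\frac{d\Omega}{dv}\ge\frac{1+v-v^2}{Q}\cdot\frac{2-v}{1-v}\ge\frac2Q
\ge\frac{2(1+v^2)}{Q^2}=\frac{d\Omega_0}{dv}.
$$
So if $\Omega-\Omega_0$ took a negative value at some $v_0$, it would be at most that
value on all of $(0,v_0)$. This is impossible, since $\Omega>0$ and $\Omega_0\to0$ as
$v\to0$. This proves~\eqref{eq:barrier}.

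Next we claim that
\begin{equation}\label{eq:omega}
\omega^2\ge v\,\frac{(1-\omega)(2+4\omega-\omega^2)}{1+\omega}
=v\left(2-\omega^2\,\frac{5-\omega}{1+\omega}\right).
\end{equation}
If $v\ge\frac{4\omega-2}{1+\omega}$, then $3-v\le\frac{5-\omega}{1+\omega}$,
and~\eqref{eq:omega} follows from~\eqref{eq:barrier}. Otherwise, using
$2+4\omega-\omega^2\le2(1+\omega)^2$, the middle expression in~\eqref{eq:omega} is at
most $2(4\omega-2)(1-\omega)=\omega^2-(3\omega-2)^2$. So~\eqref{eq:omega} holds in
both cases.

Let $N:=\delta(2-\omega)=2\delta-\sqrt{\delta^2-v}$. Then
$$
N'=2v-\frac v\omega+\frac{(1-v)\omega}{2},\qquad
N(N-\delta)=v\,\frac{2-\omega}{1+\omega}.
$$
The difference of the two sides of the inequality~\eqref{eq:omega} equals
$2\omega\big(N'-N(N-\delta)\big)$. Therefore
$$
\left(\frac\psi N-y\right)'=-\frac{\psi}{N^2}\big(N'-N(N-\delta)\big)\le0.
$$
Since $\psi/N-y\to0$ as $x\to\infty$, we conclude that $\psi\ge y\delta(2-\omega)$.

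On the other hand, $\frac{d}{dy}\Psi^2=2\psi\delta=2(1-v)$ is increasing in $y$, and
$\Psi(y)\to0$ as $y\to0$. Hence $\psi^2\le2y\psi\delta\le2y$. In terms of
$a:=y\delta/\psi$, our two bounds say that $0\le2a-1\le a\omega$. Finally,
$\frac{d\Psi}{dy}=\delta$ and $\frac{d^2\Psi}{dy^2}=-v/\psi$, so
$$
\frac{d^2}{dy^2}\,\frac{y^2}{\Psi(y)^2}
=\frac{2}{\psi^2}\left(1-4a+3a^2+a^2(1-\omega^2)\right)
=\frac{2}{\psi^2}\left((2a-1)^2-a^2\omega^2\right)\le0.\qedhere
$$
\end{proof}

\subsection{Races and their Gaussian moments}

Let $T$ be an exponential random variable with mean $1$. For $t>0$ put
$d(t):=\E\Psi(tT)$, which is finite by Lemma~\ref{lem:concave}.

\begin{lemma}\label{lem:race}
Let $q\in\Delta_k$ have positive coordinates $q_s$, and let $g$ be a standard Gaussian
vector in $\R^k$. Let $\ell$ be the index $s$ which minimizes
$T_s:=-q_s^{-1}\log\Phi(g_s)$. Then $\ell$ has law $q$, and
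\begin{equation}\label{eq:race}
\E[g_se_\ell]=d(q_s)(e_s-q)\qquad(s\in[k]).
\end{equation}
In particular $d(1/k)=m_k/(k-1)$.
\end{lemma}

\begin{proof}
The $T_s$ are independent exponential variables with rates $q_s$. So $\ell$ has law
$q$, and $T:=\min_sT_s$ is exponential with mean $1$ and independent of $\ell$. Let
$t\neq s$. Given $T$ and the event $\ell=t$, the variable $g_s$ is a standard Gaussian
conditioned on $-\log\Phi(g_s)>q_sT$, and so it has mean $-\Psi(q_sT)$. Thus
$\E[g_s\1_{\{\ell=t\}}]=-q_td(q_s)$. The remaining coordinate of~\eqref{eq:race}
follows from $\E g_s=0$. When $q=\mu$ we have $g_\ell=\max_sg_s$,
and~\eqref{eq:race} gives $m_k=(k-1)d(1/k)$.
\end{proof}

\begin{lemma}\label{lem:tangent}
The sequence $c_k$ is nonincreasing. For every $k\ge2$ there is $h\in[0,1]$ such that
\begin{equation}\label{eq:tangent}
d(t)^2\ge\frac{c_k^2\,t^2}{\frac1k+h\left(t-\frac1k\right)}\qquad(t>0).
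\end{equation}
If $k\ge3$, then in addition $c_k^2\le\frac{2}{4-h^2}$.
\end{lemma}

\begin{proof}
Put $W_0(y):=y^2/\Psi(y)^2$ and $W(t):=t^2/d(t)^2$. Then
$$
W(t)=\left(\E\left[T\,W_0(tT)^{-1/2}\right]\right)^{-2}
=\inf\left\{\E\left[TZ^3W_0(tT)\right]:\ Z>0,\ \E[TZ]=1\right\},
$$
where $Z$ ranges over random variables. Indeed, H\"older's inequality with exponents
$3$ and $\frac32$ shows that each term of the infimum is at least $W(t)$, with equality
for $Z$ proportional to $W_0(tT)^{-1/2}$. So $W$ is concave, by
Lemma~\ref{lem:concave}.

Since $W$ is positive and concave on $(0,\infty)$, the ratio $W(t)/t$ is nonincreasing.
By Lemma~\ref{lem:race} we have $c_k^{-2}=kW(1/k)$, and so $c_k$ is nonincreasing. The
function $c_k^2W$ equals $\frac1k$ at $\frac1k$. Let $h$ be the slope of a supporting
line there, so that
\begin{equation}\label{eq:support}
c_k^2W(t)\le\frac1k+h\left(t-\frac1k\right)\qquad(t>0).
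\end{equation}
The right side must be positive for all $t>0$, which forces $0\le h\le1$. This
proves~\eqref{eq:tangent}.

For $k\ge4$ we have $c_k^2\le c_4^2<\frac12\le\frac2{4-h^2}$. For $k=3$, take
$t=\frac12$ in~\eqref{eq:support}. Since $W(\frac12)=\frac\pi4$, we get
$\frac{27}{64}\le\frac13+\frac h6$, or $h\ge\frac{17}{32}$. Hence
$$
\frac{2}{4-h^2}\ge\frac{2048}{3807}>0.5379>\frac{27}{16\pi}=c_3^2.\qedhere
$$
\end{proof}

From now on $k$, $c=c_k$ and $h$ are fixed. Let $H:=\{z\in\R^k:\sum_sz_s=0\}$. If
$w\in\Delta_k$ has positive coordinates, then $\Sigma_w$ is a positive definite
operator on $H$. For $z\in H$ the matrix $\Sigma_w$ maps $(z_s/w_s)_s$ to $z$, and so
\begin{equation}\label{eq:inverse}
\langle\Sigma_w^{-1}z,z\rangle=\sum_{s=1}^k\frac{z_s^2}{w_s}.
\end{equation}
For $q\in\Delta_k$ and a linear map $L:H\to H$, call the pair $(q,L)$ {\em attainable}
if there is a measurable $f:H\to\Delta_k$ with
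$$
\E f(g)=q,\qquad\E\left[f(g)g^\T\right]=L,
$$
where $g$ is a standard Gaussian vector in $H$.

\begin{lemma}\label{lem:shrink}
Let $g$ be a standard Gaussian vector in any Euclidean space $E$, and let
$f:E\to\Delta_k$ be measurable. Put $q:=\E f(g)$ and $Z:=\E[f(g)g^\T]$, a linear map
from $E$ to $H$. If $LL^\T\preceq ZZ^\T$, then $(q,L)$ is attainable.
\end{lemma}

\begin{proof}
The hypothesis gives $L=ZS$ for a contraction $S:H\to E$. Let $g'$ be an independent
standard Gaussian vector in $H$. Then $\tilde g:=S^\T g+(I-S^\T S)^{1/2}g'$ is a
standard Gaussian vector in $H$, and $\E[f(g)\tilde g^\T]=ZS=L$. The required function
is $\E[f(g)\,|\,\tilde g]$.
\end{proof}

\begin{lemma}\label{lem:supply}
Let $q\in\Delta_k$ have positive coordinates, and put $w:=\mu+h(q-\mu)$. Then $(q,L)$
is attainable whenever
$$
LL^\T\preceq c^2\,\Sigma_q\Sigma_w^{-1}\Sigma_q.
$$
In particular, it is attainable if $LL^\T\preceq c^2(2\Sigma_q-\Sigma_w)$.
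\end{lemma}

\begin{proof}
Let $Z:=\E[e_\ell g^\T]$ for the race of Lemma~\ref{lem:race}. For $z\in H$ we have
$(\Sigma_qz)_s=q_s(z_s-\langle q,z\rangle)$. So~\eqref{eq:race}, \eqref{eq:tangent}
and~\eqref{eq:inverse} give
$$
\|Z^\T z\|^2=\sum_sd(q_s)^2\big(z_s-\langle q,z\rangle\big)^2
\ge c^2\sum_s\frac{(\Sigma_qz)_s^2}{w_s}
=c^2\langle\Sigma_q\Sigma_w^{-1}\Sigma_qz,z\rangle.
$$
Now apply Lemma~\ref{lem:shrink}. For the last assertion, note that
$$
\Sigma_q\Sigma_w^{-1}\Sigma_q-(2\Sigma_q-\Sigma_w)
=(\Sigma_q-\Sigma_w)\Sigma_w^{-1}(\Sigma_q-\Sigma_w)\succeq0.\qedhere
$$
\end{proof}

\subsection{Mixing two races}

We combine the race whose rates are $p$ with a second race whose rates are closer to
uniform. The parameters are chosen so that both moment matrices are expressed through
a single symmetric operator. This reduces the problem to an inequality in one variable.

\begin{lemma}\label{lem:mix}
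There are $\rho\in[c^2,1)$ and $\beta\in[0,1]$, depending only on $k$, such that for
every $p\in\Delta_k$ with positive coordinates there are attainable pairs $(p,L_1)$ and
$(\mu+\beta(p-\mu),L_0)$ with
$$
\rho L_1+(1-\rho)L_0=c\,\Sigma_p^{1/2}.
$$
\end{lemma}

\begin{proof}
Suppose first that $k\ge3$. Set
$$
\rho:=\frac{2}{4-h^2},\qquad\kappa:=\frac{\rho}{1-\rho}=\frac{2}{2-h^2},\qquad
\beta:=\frac{h}{2-h^2}.
$$
Lemma~\ref{lem:tangent} gives $\rho\ge c^2$. These numbers satisfy
\begin{equation}\label{eq:parameters}
(2-h)\beta=1-\kappa+\kappa h,\qquad(2-h^2)\beta^2=1-\kappa+\kappa h^2,\qquad
\kappa\le1+h^2.
\end{equation}
For $t\in[0,1]$ write $\Sigma(t):=\Sigma_{\mu+t(p-\mu)}$, acting on $H$. This is a
polynomial in $t$ of degree at most $2$, so the two identities
in~\eqref{eq:parameters} imply
\begin{equation}\label{eq:quadrature}
2\Sigma(\beta)-\Sigma(h\beta)=(1-\kappa)\Sigma(1)+\kappa\Sigma(h).
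\end{equation}

Let $X:=\Sigma_p^{-1/2}\Sigma(h)\Sigma_p^{-1/2}$. It is positive definite, and
$X\succeq hI$ because $\Sigma(h)\succeq(1-h)\Sigma_\mu+h\Sigma_p$. Hence
$I+\kappa(X-I)\succeq(2-h)\beta I\succeq0$, and we may define
$$
\widetilde L_1:=c\,\Sigma_p^{1/2}X^{-1/2},\qquad
\widetilde L_0:=c\,\Sigma_p^{1/2}\big(I+\kappa(X-I)\big)^{1/2}.
$$
Using~\eqref{eq:quadrature} for the second map,
$$
\widetilde L_1\widetilde L_1^\T=c^2\,\Sigma(1)\Sigma(h)^{-1}\Sigma(1),\qquad
\widetilde L_0\widetilde L_0^\T=c^2\big(2\Sigma(\beta)-\Sigma(h\beta)\big).
$$
By Lemma~\ref{lem:supply}, the pairs $(p,\widetilde L_1)$ and
$(\mu+\beta(p-\mu),\widetilde L_0)$ are attainable. Moreover
$\rho\widetilde L_1+(1-\rho)\widetilde L_0=c\,\Sigma_p^{1/2}\phi(X)$, where
$$
\phi(x):=\frac{\rho}{\sqrt x}+(1-\rho)\sqrt{1+\kappa(x-1)}.
$$
For $x>h$, the derivative
$\phi'(x)=\frac\rho2\big((1+\kappa(x-1))^{-1/2}-x^{-3/2}\big)$ has the sign of
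$$
x^3-1-\kappa(x-1)=(x-1)(x^2+x+1-\kappa).
$$
The last factor is positive by~\eqref{eq:parameters}. So $\phi\ge\phi(1)=1$ on the
spectrum of $X$, and $\phi(X)^{-1}$ is a contraction. By Lemma~\ref{lem:shrink} we may
take $L_j:=\widetilde L_j\phi(X)^{-1}$ for $j\in\{0,1\}$.

Now let $k=2$. Here we use half-lines, with $\rho:=c^2=\frac2\pi$ and $\beta:=0$. Write
$p=\left(\frac{1+a}2,\frac{1-a}2\right)$ with $|a|<1$, and identify $H$ with $\R$
through the unit vector $(1,-1)/\sqrt2$. Then $\Sigma_p=\frac{1-a^2}2$. A function
$f=\left(\frac{1+\chi}2,\frac{1-\chi}2\right)$ has moment $\E[\chi(g)g]/\sqrt2$. Among
functions $\chi:\R\to[-1,1]$ with Gaussian mean $a$, the largest value of
$\E[\chi(g)g]$ is attained by a threshold function, and equals
$$
J(a):=2\varphi\left(\Phi^{-1}\left(\tfrac{1+a}2\right)\right).
$$
We have $J(0)=c$, $J'(0)=0$ and $J''=-1/J$. Since $\Sigma_w\le\frac12$ for every $w$,
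Lemma~\ref{lem:supply} shows that $J(a)\ge c(1-a^2)$. Therefore
$$
cJ''(a)\ge-\frac1{1-a^2}\ge-\frac1{(1-a^2)^{3/2}}=\left(\sqrt{1-a^2}\right)''.
$$
Integrating twice from $0$ gives $cJ(a)+1-c^2\ge\sqrt{1-a^2}$. In other words,
$$
\rho\,\frac{J(a)}{\sqrt2}+(1-\rho)\frac{J(0)}{\sqrt2}\ge c\,\Sigma_p^{1/2}.
$$
By Lemma~\ref{lem:shrink} the two moments can be scaled down to give equality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coupling}]
Let $g$ be a standard Gaussian vector in $H$. If $p$ has positive coordinates,
Lemma~\ref{lem:mix} provides $f_1,f_0:H\to\Delta_k$ with
$$
\E f_1(g)=p,\qquad\E f_0(g)=\mu+\beta(p-\mu),\qquad
\E\left[\big(\rho f_1(g)+(1-\rho)f_0(g)\big)g^\T\right]=c\,\Sigma_p^{1/2}.
$$
Such functions then exist for every $p\in\Delta_k$. Indeed, the $\Delta_k$-valued
functions form a weakly compact subset of the Gaussian $L_2$ space, the left sides above
are weakly continuous, and the right sides are continuous in $p$.

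Define $f(1,\cdot):=f_1$ and
$$
f(0,\cdot):=\frac{(\rho-c^2)f_1+(1-\rho)f_0}{1-c^2},\qquad
\lambda:=\frac{\rho-c^2+(1-\rho)\beta}{1-c^2}.
$$
Then $f(0,g)$ has mean $\mu+\lambda(p-\mu)$, and
$c^2f(1,\cdot)+(1-c^2)f(0,\cdot)=\rho f_1+(1-\rho)f_0$. Realize $G$ as
$\Sigma_p^{1/2}g$ and set $F_p(j,G):=\E[f(j,g)\,|\,G]$. This function
satisfies~\eqref{eq:means} and~\eqref{eq:level1}.
\end{proof}

\section{NP hardness}

\subsection{Geometric preliminaries: the integrality gap}\label{sec:gap}

We first complete the proof of Theorem~\ref{thm:main} by showing that the constant
in~\eqref{eq:gro} cannot be lowered. Fix $N\ge k$. For $i\in[n]$ let
$(f_{i1},\ldots,f_{ik})$ be independent, uniformly random orthonormal $k$-tuples in
$\R^N$, and let $M$ be the Gram matrix of the vectors $u_{is}:=f_{is}/n$. Almost surely,
as $n\to\infty$,
$$
\sqrt{\Clust(M)}=\max_{\|\theta\|=1}\frac1n\sum_{i=1}^n\max_{s}\langle f_{is},\theta\rangle
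\ \longrightarrow\ \E\max_{s\in[k]}\frac{g_s}{\|g\|}=\frac{m_k}{\E\|g\|},
$$
where $g$ is a standard Gaussian vector in $\R^N$. The law of large numbers holds
uniformly in $\theta$ because the summands are $1$-Lipschitz. The last equality uses
the independence of $\|g\|$ and $g/\|g\|$.

Let $x_0$ be a unit vector orthogonal to $\R^N$. The vectors
$$
x_{is}:=\frac{x_0}{k}+\frac1{\sqrt k}\left(f_{is}-\frac1k\sum_{t=1}^kf_{it}\right)
$$
satisfy~\eqref{eq:constraints}. The matrix $\sum_{i,s}u_{is}x_{is}^\T$ has rank at most
$N$ and trace $(k-1)/\sqrt k$. So
$$
\SDP(M)\ge\Big\|\sum_{i,s}u_{is}x_{is}^\T\Big\|_{HS}^2\ge\frac{(k-1)^2}{kN}.
$$
Hence any admissible constant in~\eqref{eq:gro} is at least $K_k(\E\|g\|)^2/N$, which
tends to $K_k$ as $N\to\infty$.

\subsection{Dictatorships vs.\ vectors with small coordinates}

For $b\in\R^m$, with $\omega$ uniformly distributed in $[k]^m$, define
$$
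\mathrm{OBJ}(b):=\E\max_{s\in[k]}\sum_{i=1}^mb(i)\left(\1_{\{\omega_i=s\}}-\frac1k\right).
$$
A standard basis vector has objective value $1-\frac1k$. Put $\nu:=m_k/\sqrt k$, so that
$K_k=\left(1-\frac1k\right)^2/\nu^2$.

\begin{lemma}\label{lem:test}
We always have $\mathrm{OBJ}(b)\le\|b\|$. For every $\eta>0$ there is $\tau>0$,
independent of $m$, such that $\|b\|_\infty\le\tau$ implies
$\mathrm{OBJ}(b)\le(\nu+\eta)\|b\|+\eta$.
\end{lemma}

\begin{proof}
The random vector $\sum_ib(i)(e_{\omega_i}-\mu)$ has mean zero and covariance
$\|b\|^2\Sigma_\mu$, whose trace is at most $\|b\|^2$. This gives the first assertion.
Along any sequence of unit vectors $b$, of any dimensions, with $\|b\|_\infty\to0$,
Lindeberg's theorem shows that it converges in law to the Gaussian vector with
covariance $\Sigma_\mu$. The second moments are bounded, so $\mathrm{OBJ}(b)\to\nu$.
Thus there is $\tau'>0$ such that $\mathrm{OBJ}(b)\le(\nu+\eta)\|b\|$ whenever
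$\|b\|_\infty\le\tau'\|b\|$. Take $\tau:=\eta\tau'$, and use the first assertion when
$\|b\|\le\eta$.
\end{proof}

\subsection{The reduction from smooth label cover to clustering}

An instance of Smooth Label Cover consists of a regular graph $(V,E)$ and maps
$\pi_{ev}:[m]\to[m']$, one for each edge $e$ and each endpoint $v$ of $e$. An assignment
$\alpha:V\to[m]$ satisfies the edge $e=vw$ if
$\pi_{ev}(\alpha(v))=\pi_{ew}(\alpha(w))$. We use the following theorem of Guruswami,
Raghavendra, Saket and Wu~\cite{GRSW}, in the form stated in~\cite[Section 2]{BRS17}.

\begin{theorem}\label{thm:SLC}
For all $\zeta,\gamma>0$ there are integers $m,m'$ depending on $\zeta$ and $\gamma$,
and an integer $t$ depending only on $\zeta$, such that it is NP-hard to distinguish
instances in which some assignment satisfies every edge from instances in which every
assignment satisfies less than a $\zeta$ fraction of the edges. This holds for
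instances with the following properties.
\begin{itemize}
\item For every $v\in V$ and distinct $i,j\in[m]$, at most a $\gamma$ fraction of the
edges $e$ at $v$ have $\pi_{ev}(i)=\pi_{ev}(j)$.
\item Every fiber of every $\pi_{ev}$ has at most $t$ elements.
\item For every $\delta>0$, each set of $\delta|V|$ vertices spans at least
$\frac{\delta^2}{2}|E|$ edges.
\end{itemize}
\end{theorem}

Fix $\eta\in(0,1)$ and take $\tau$ from Lemma~\ref{lem:test}. Choose, in this order,
$$
\Lambda:=\frac{18}{\eta^2\tau^2},\qquad\zeta:=\frac{\eta^4}{16\Lambda^2},\qquad
t:=t(\zeta),\qquad\gamma:=\frac{\eta^4}{16\Lambda^2t^4}.
$$

\subsubsection*{The clustering instance}

Let $\mathcal X$ be the space of families $a=(a_v)_{v\in V}$ of vectors in $\R^m$ such
that
\begin{equation}\label{eq:consistent}
\sum_{i\in\pi_{ev}^{-1}(j)}a_v(i)=\sum_{i\in\pi_{ew}^{-1}(j)}a_w(i)\qquad
(e=vw\in E,\ j\in[m']).
\end{equation}
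Give it the Euclidean norm $\|a\|^2:=\E_{v\in V}\|a_v\|^2$. The points to be clustered
are the pairs $(v,\omega)\in V\times[k]^m$, so $n=|V|k^m$. For each point and each
$s\in[k]$ define $u_{(v,\omega)s}\in\mathcal X$ by
$$
\left\langle u_{(v,\omega)s},a\right\rangle
=\frac1n\sum_{i=1}^ma_v(i)\left(\1_{\{\omega_i=s\}}-\frac1k\right)\qquad(a\in\mathcal X).
$$
Let $M$ be the Gram matrix of these vectors. Since~\eqref{eq:consistent} is a rational
linear system, $M$ is rational and can be computed in polynomial time. Interchanging
two maxima gives
\begin{equation}\label{eq:dual}
\sqrt{\Clust(M)}=\max_{a\in\mathcal X,\ \|a\|\le1}\ \max_\sigma\,\langle U(\sigma),a\rangle
=\max_{a\in\mathcal X,\ \|a\|\le1}\ \E_{v\in V}\,\mathrm{OBJ}(a_v).
\end{equation}

\subsubsection*{Completeness}

Suppose that $\alpha$ satisfies every edge. Then $a_v:=e_{\alpha(v)}$ defines a unit
vector of $\mathcal X$. The labeling $\sigma(v,\omega):=\omega_{\alpha(v)}$ is balanced,
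and $\langle U(\sigma),a\rangle=1-\frac1k$. Hence
\begin{equation}\label{eq:yes}
\Clust(M)\ge\Bal(M)\ge\left(1-\frac1k\right)^2.
\end{equation}

\subsubsection*{Soundness}

Suppose that $\sqrt{\Clust(M)}\ge\nu+3\eta$, and let $a$ be a maximizer
in~\eqref{eq:dual}. We will find an assignment satisfying a $\zeta$ fraction of the
edges. Let $V_0:=\{v:\|a_v\|_\infty>\tau\}$. By Lemma~\ref{lem:test} and
Cauchy--Schwarz,
$$
\nu+3\eta\le\nu+2\eta+\sqrt{|V_0|/|V|},
$$
so $|V_0|\ge\eta^2|V|$. By Markov's inequality, the set
$V_1:=\{v\in V_0:\|a_v\|^2\le2/\eta^2\}$ has at least $\frac{\eta^2}2|V|$ elements. It
therefore spans at least $\frac{\eta^4}8|E|$ edges. For $v\in V_1$ put
$$
L(v):=\left\{i:|a_v(i)|\ge\frac\tau3\right\},\qquad
L'(v):=\left\{i:|a_v(i)|\ge\frac\tau{3t}\right\}.
$$
Then $1\le|L(v)|\le\Lambda$ and $|L'(v)|\le\Lambda t^2$. Call an edge $e=vw$ inside
$V_1$ good if $\pi_{ev}$ is injective on $L'(v)$ and $\pi_{ew}$ is injective on $L'(w)$.
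By the first property in Theorem~\ref{thm:SLC} and a union bound, at most
$\gamma\Lambda^2t^4|E|$ edges inside $V_1$ are not good. So there are at least
$\frac{\eta^4}{16}|E|$ good edges.

Let $e=vw$ be good. Choose $i$ with $|a_v(i)|>\tau$, and put $j:=\pi_{ev}(i)$. No other
element of $\pi_{ev}^{-1}(j)$ lies in $L'(v)$, so the left side
of~\eqref{eq:consistent} exceeds $\frac{2\tau}3$ in absolute value. On the right side,
the indices outside $L'(w)$ contribute at most $\frac\tau3$ in absolute value, and at
most one index lies in $L'(w)$. Such an index must therefore exist and belong to $L(w)$.
Thus some pair in $L(v)\times L(w)$ satisfies $e$.

Choose $\alpha(v)$ uniformly from $L(v)$, independently for $v\in V_1$, and arbitrarily
elsewhere. Each good edge is satisfied with probability at least $\Lambda^{-2}$, so some
assignment satisfies a $\zeta$ fraction of all edges. Consequently, in the second case
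of Theorem~\ref{thm:SLC},
\begin{equation}\label{eq:no}
\Bal(M)\le\Clust(M)<(\nu+3\eta)^2.
\end{equation}
The ratio of the bounds in~\eqref{eq:yes} and~\eqref{eq:no} tends to $K_k$ as
$\eta\to0$. This proves Theorem~\ref{thm:hard}.\qed

\end{document}
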